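\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\kron}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Local-global after inverting a prime]{The local-global principle for Eisenstein and Apollonian circle packings after inverting a prime}
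\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The curvatures of a primitive Eisenstein or Apollonian circle packing avoid certain residue classes, and certain power families known as reciprocity obstructions. It is conjectured that only finitely many other integers are missed. We prove that the local-global principle holds, with no exceptional set, once a single prime is inverted. For any prime $p\geq 5$, a positive integer $n$ passes the congruence and quadratic reciprocity tests if and only if $np^{2k}$ is a curvature for some $k\geq 0$. For Eisenstein packings we show further that every positive integer is a curvature up to a power of $2$, that the sporadic set contains no infinite geometric progression, and that the list of reciprocity obstructions found by Rickards and Stange is complete. In particular, there are no cubic obstructions. All results are unconditional.
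\end{abstract}

\maketitle

\section{Introduction}

A circle packing is \emph{primitive} if its curvatures are integers with no common factor. The primitive Apollonian packings all occur in the Schmidt arrangement of $\QQ(i)$ \cite{Sta16, Sta18}. Rickards and Stange \cite{RS26} recently developed their counterpart for $\QQ(\sqrt{-3})$, the Eisenstein circle packings. In both cases the circles form finitely many orbits of a thin group, and the central problem is to decide which integers occur as curvatures.

The original local-global conjecture \cite{GLMWY03, FS11} predicted that congruences account for all but finitely many missing integers. Bourgain and Kontorovich \cite{BK14} proved that they account for all but $O(X^{1-\eta})$ of those up to $X$, and Fuchs, Stange and Zhang \cite{FSZ19} extended this to a class of packings which includes the Eisenstein ones. The conjecture was then disproved by Haag, Kertzer, Rickards and Stange \cite{HKRS24}, who found quadratic and quartic families that are missed because of reciprocity laws. Eisenstein packings also miss quadratic families, while a search for cubic ones came up empty \cite{RS26}. Integers which are missed for none of these reasons are called \emph{sporadic}, and both papers conjecture that there are finitely many.

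A density theorem has no consequence for a prescribed integer, nor for a set as sparse as a power family. In particular it cannot exclude further reciprocity obstructions. The aim of this paper is a local-global theorem which applies to every integer. We state the results here and prove them in the sections that follow.

\subsection{Allowed integers}

The tangency graph of an Eisenstein packing is bipartite, and its two halves are called \emph{moieties}. Throughout, $E$ is either a moiety of a primitive Eisenstein packing or a primitive Apollonian packing.

A positive integer is \emph{admissible} if it is congruent to a curvature of $E$ modulo $4$ (Eisenstein) or modulo $24$ (Apollonian). The \emph{type} $(x,k)$ of $E$ records the number $x$ of admissible residues and the least invertible one $k$. For an Eisenstein moiety, the admissible residues are $0,2,k$. There is a further invariant $\chi_2(E)=\pm1$, and $E$ misses the quadratic families in Table~\ref{table} by \cite[Table 1]{RS26} and \cite[Section 2]{HKRS24}.

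\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|}\hline
 & Type & $\chi_2=1$ & $\chi_2=-1$\\ \hline
Eisenstein & $(3,1)$ & & $(2m+1)^2,\ 2m^2,\ 6m^2$\\
 & $(3,3)$ & $2m^2,\ 3(2m+1)^2$ & $6m^2$\\ \hline
Apollonian & $(6,1)$ & & $m^2,\ 2m^2,\ 3m^2,\ 6m^2$\\
 & $(6,5)$ & $2m^2,\ 3m^2$ & $m^2,\ 6m^2$\\
 & $(6,13)$ & $2m^2,\ 6m^2$ & $m^2,\ 3m^2$\\
 & $(6,17)$ & $3m^2,\ 6m^2$ & $m^2,\ 2m^2$\\
 & $(8,7)$ & $3m^2,\ 6m^2$ & $2m^2$\\
 & $(8,11)$ & & $2m^2,\ 3m^2,\ 6m^2$\\ \hline
\end{tabular}
\medskip
\caption{The quadratic obstructions.}\label{table}
\end{table}

\begin{definition}
A positive integer is \emph{allowed} if it is admissible and lies in none of the families which Table~\ref{table} lists for $E$.
\end{definition}

\subsection{Geometric progressions of curvatures}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $g\geq2$ be integers such that $ng^{2j}$ is allowed for all large $j$. If $E$ is Apollonian, assume also that $n$ is not of the form $2^a3^bm^4$. Then $ng^{2j}$ is a curvature of $E$ for all $j$ in an infinite arithmetic progression.
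\end{theorem}

Taking $g$ prime gives a local-global principle without exceptions.

\begin{corollary}\label{cor:prime}
Let $p\geq 5$ be prime. A positive integer $n$ is allowed if and only if $np^{2j}$ is a curvature of $E$ for some $j\geq0$. If $E$ is an Eisenstein moiety, then this also holds for $p=3$, and for every $n\geq 1$ some $2^jn$ is a curvature of $E$.
\end{corollary}

\begin{corollary}\label{cor:sporadic}
The sporadic set of an Eisenstein moiety contains no infinite geometric progression. In the sporadic set of an Apollonian packing, such a progression could only consist of integers $2^a3^bm^4$.
\end{corollary}

\subsection{Completeness of the reciprocity obstructions}

Every power family contains geometric progressions. We can therefore determine exactly which power families an Eisenstein moiety misses, even after a congruence condition is imposed on the base.

\begin{corollary}\label{cor:complete}
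Let $E$ be an Eisenstein moiety, let $c,k,m_0,L\geq1$, and let $\mathcal{F}=\{cm^k: m\geq 1,\ m\equiv m_0\pmod L\}$. If $\mathcal{F}$ contains an allowed integer, then it contains infinitely many curvatures of $E$. If $k$ is odd, an admissible integer suffices. In particular, there are no cubic reciprocity obstructions.
\end{corollary}

\begin{remark}
We do not prove that the sporadic set is finite, and we give no bound on $j$. Some extra hypothesis is necessary in the Apollonian case of Theorem~\ref{thm:main}, as the quartic obstructions of \cite{HKRS24} lie among the integers $2^a3^bm^4$. We leave open which of these sixteen classes modulo fourth powers could be restored.
\end{remark}

\subsection{The method and earlier work}

A full local-global theorem is known for Soddy sphere packings \cite{Kon19}, where quaternary quadratic forms are available. For Zaremba's conjecture, Niederreiter \cite{Nie86} handled powers of small primes by explicit identities, and a proof for all denominators has been announced \cite{Shk26, Zha26} by a method requiring a limit set of nearly full dimension. None of these approaches is known to apply to our packings.

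We first use the shifted quadratic forms of Sarnak \cite{Sar07} to find one curvature $n\mu^2$. The spinor norm argument involved is classical (see \cite{CTX09}). We then construct a line tangent to two circles of the packing, and parabolic elements fixing this line move $\mu$ along arithmetic progressions. Such lines are parametrized by a torus attached to a biquadratic field, through a norm identity of the kind that appears in \cite{GZ85}. The main task is to find a line whose progression contains a power of $g$. This leads to primitive root problems, much as for the division chains of \cite{CW75}. We arrange that four generators are always at hand, so that the unconditional argument of Gupta and Murty \cite{GM84} is enough.

\subsection{Map of the paper}

Section~\ref{sec:forms} recalls the description of the packings by Hermitian forms, and Section~\ref{sec:squares} finds a curvature in each allowed square class. Section~\ref{sec:algebra} develops the algebra of a pair of circles, and Section~\ref{sec:pair} chooses the pair. Section~\ref{sec:roots} contains two lemmas on primitive roots. The theorem and its corollaries are proved in Section~\ref{sec:proof}.

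\section{Circles as Hermitian forms}\label{sec:forms}

Let $\omega=\frac{1+\sqrt{-3}}{2}$ in the Eisenstein case and $\omega=i$ in the Apollonian case. Put
\[K=\QQ(\omega),\quad \OO=\ZZ[\omega],\quad \delta=\omega-\ol\omega,\quad D=-\delta^2\in\{3,4\},\quad w=|\OO^\times|\in\{6,4\},\quad \Nm(c)=c\ol c.\]
The letter $\ell$ denotes a rational prime, and $\OO_\ell=\OO\otimes\ZZ_\ell$, with similar notation for fields. On row vectors, define
\[h_0(c,d)=(\ol cd-c\ol d)/\delta.\]
If $v=(1,\omega)X_v$ with $X_v$ a rational $2\times2$ matrix, then $h_0(v)=\det X_v$. The stabilizer of $h_0$ in $\SL(2,K)$ is $\SL(2,\QQ)$. A matrix in $\SL(2,\OO)$ with bottom row $v$ sends $\widehat\RR$ to a circle of curvature $\sqrt D\,h_0(v)$.

Write $(h\circ\gamma)(v)=h(v\gamma)$. Each circle of the strip packing is, up to orientation, an image of $\widehat\RR$ under some $\gamma\in\SL(2,\OO)$. It therefore has a Hermitian form $h=\pm h_0\circ\gamma$, which we call a \emph{circle form}. Every circle form equals $h_0$ in some basis of $\OO^2$. Let
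\[H(h)=\{\gamma\in\SL(2,\OO): h\circ\gamma=h,\ \gamma\equiv1\bmod 2\}.\]
In such a basis, $H(h)$ is the principal congruence subgroup of level $2$ in $\SL(2,\ZZ)$.

Let $\Gamma\leq\SL(2,\OO)$ be the preimage of the group of even words in the four inversions which perform the swaps on the base quadruple of the strip packing. In the Eisenstein case this is the group $\mathcal{E}''$ of \cite[Section 8]{RS26}. We collect what is known about it.

\begin{proposition}\label{prop:setup}
\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item There is a $\Gamma$-orbit $\VV\subset\OO^2$ of vectors with coprime entries such that the set of curvatures of $E$ is a union of sets $h(\VV)$, over two circle forms (Eisenstein) or four (Apollonian).
\item For every circle form $h$ we have $H(h)\leq\Gamma$.
\item The closure of $\Gamma$ in $\prod_\ell\SL(2,\OO_\ell)$ is a product $\prod_\ell\Gamma_\ell$ of open subgroups. Moreover $\Gamma_\ell=\SL(2,\OO_\ell)$ for $\ell\geq5$, and also for $\ell=3$ in the Eisenstein case.
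\end{enumerate}
\end{proposition}
\begin{proof}
Up to scaling and rigid motions, every primitive packing is the image of the strip packing under a matrix in $\SL(2,\OO)$; see \cite[Sections 7--8]{RS26} and \cite{Sta16}. Take $\VV$ to be the orbit of its bottom row. This gives (i).

Each base circle is fixed by three of the inversions. The even words in these three form a subgroup of the copy of $\SL(2,\ZZ)$ stabilizing the circle. In the Apollonian case this is the principal congruence subgroup of level $2$ \cite{Sar07}. In the Eisenstein case it is a $(2,\infty,\infty)$ triangle group, so has index $3$ and two cusps, and is conjugate to $\Gamma_0(2)$. This gives (ii).

These four subgroups generate $\Gamma$ and are defined by conditions modulo $2$, so the closure of $\Gamma$ is a product. Its factors are described in \cite[Section 8]{RS26} and \cite{Fuc11}.
\end{proof}

For a circle form $h$, let $H_\ell$ be the closure of $H(h)$ in $\SL(2,\OO_\ell)$, and define $H'_\ell$ likewise for a form $h'$. The next lemma lets us certify membership in the thin orbit $\VV$ by local conditions.

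\begin{lemma}\label{lem:move}
Let $h$ be a circle form, and work in a basis where $h=h_0$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $v\in\VV$, $h(v)\neq0$, and $v'\in K^2$ lies in $vH_\ell$ for every $\ell$, then $v'\in\VV$.
\item Among pairs $v,v'\in\OO_\ell^2$ with $h(v)=h(v')\neq0$, the condition $v'\in vH_\ell$ is open. It holds if $v'\equiv v\pmod{2h(v)}$, and thus whenever $\ell$ is odd and $h(v)$ is a unit. For odd $\ell$ it also holds if the entries of $v$ and of $v'$ have the same $\ZZ_\ell$-span.
\end{enumerate}
\end{lemma}
\begin{proof}
The only element of $\SL(2,\QQ_\ell)$ taking $v$ to $v'$ is $X_v^{-1}X_{v'}=1+X_v^{-1}X_{v'-v}$. All the claims follow from this and Proposition~\ref{prop:setup}(ii).
\end{proof}

\section{Square classes of curvatures}\label{sec:squares}

\begin{proposition}\label{prop:squares}
Let $n$ be allowed and let $e\geq1$. Then $n\mu^2$ is a curvature of $E$ for some integer $\mu\equiv1\pmod{6^e}$.
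\end{proposition}

Let $E'$ be the other moiety in the Eisenstein case, and $E'=E$ in the Apollonian case. Put $\lambda=2$ if $E$ is Eisenstein and $n$ is odd, and $\lambda=1$ otherwise. We recall some facts from \cite[Sections 5, 7, 9]{RS26}, \cite[Sections 3--4]{HKRS24} and \cite{Sta16}.

A circle of $E'$ with odd curvature $a>0$ has a primitive quadratic form $f(x,y)=\Nm(xc+yd)$, where $\ZZ c+\ZZ d$ has index $a$ in $\OO$. For coprime $x,y$, the integer $\lambda f(x,y)-a$ is the curvature of a tangent circle in $E$, provided that $y\not\equiv\lambda\pmod 2$ in the Eisenstein case. If $\rho$ is a value of $f$ coprime to $a$, then
\begin{equation}\label{eqn:chi}
\chi_2(E)=\begin{cases}\kron{-2\rho}{a}&\text{if $E$ is Eisenstein;}\\[2pt]
\kron{\rho}{a}&\text{if $E$ is Apollonian and $a\equiv1\pmod4$;}\\[2pt]
\kron{2\rho}{a}&\text{if $E$ is Apollonian and $a\equiv3\pmod4$.}\end{cases}
\end{equation}
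The first line combines $\chi_2(E')=\kron{2\rho}{a}$ with $\chi_2(E)=\kron{-1}{a}\chi_2(E')$. We must therefore solve
\begin{equation}\label{eqn:quadric}
\Phi(x,y,\mu):=\lambda f(x,y)-n\mu^2=a.
\end{equation}
Call a solution in $\ZZ_\ell^3$ \emph{proper} if $(x,y)\not\equiv(0,0)\pmod\ell$, with the above parity condition when $\ell=2$.

\begin{lemma}\label{lem:local}
There is a circle in $E'$ of prime curvature $a\nmid 6n$ for which \eqref{eqn:quadric} has a proper solution at every $\ell$, with $\mu=1$ for $\ell=2,3$.
\end{lemma}
\begin{proof}
All but $O(X^{1-\eta})$ of the admissible integers up to $X$ are curvatures of $E'$, by \cite{BK14} and by \cite[Theorem 1.6]{FSZ19} as applied in \cite[Section 8]{RS26}. So we may take $a$ to be a large prime in any invertible admissible residue class.

At $\ell\nmid6a$ we can take $\mu=0$. At $\ell=a$ the form $\Phi$ has the orthogonal summand $\lambda\rho x^2-n\mu^2$. This is a hyperbolic plane, and supplies a proper solution, provided that
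\begin{equation}\label{eqn:symbol}
\kron{\lambda\rho n}{a}=1.
\end{equation}
It remains to satisfy \eqref{eqn:symbol} and the conditions at $2$ and $3$.

Suppose $E$ is Eisenstein. Then $(n+a)/\lambda$ is odd, and $f$ takes every value in $\ZZ_2^\times$ on each non-zero class modulo $2$. Over $\ZZ_3$, the form $f$ properly represents $1+3\ZZ_3$ and $3+9\ZZ_3$. We take $a\equiv\lambda-n\pmod 3$ if $n\not\equiv\lambda\pmod3$, and $a\equiv3\lambda-n\pmod 9$ otherwise. Let $u$ be the squarefree part of $2\lambda n$. By \eqref{eqn:chi}, condition \eqref{eqn:symbol} reads $\kron{-u}{a}=\chi_2(E)$.
\begin{itemize}
\item If $u\nmid3$, we arrange this by the choice of $a$ modulo $8$ or modulo a prime factor $\ell\geq5$ of $u$.
\item If $u=1$, then $n$ is an odd square or twice a square, and the condition is $\chi_2(E)=\kron{-1}{a}$.
\item If $u=3$, then $n$ is three times an odd square or six times a square, and the condition is $\chi_2(E)=\kron{\lambda}{3}$.
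\end{itemize}
In the last two cases, the condition fails exactly when $n$ is listed in Table~\ref{table}.

Suppose $E$ is Apollonian. Take a circle of curvature $n_0\equiv n\pmod{24}$, and a tangent circle whose curvature $a_0$ is coprime to $6$ \cite[Section 4]{HKRS24}. Then $n_0+a_0$ is properly a sum of two squares in $\ZZ_2$ and $\ZZ_3$. This property depends only on the class modulo $24$, so $a\equiv a_0\pmod{24}$ settles the primes $2$ and $3$. Let $u$ be the squarefree part of $n$. If $u\nmid6$, we arrange \eqref{eqn:symbol} as before. Otherwise, \eqref{eqn:symbol} reads $\chi_2(E)=\kron{u}{k}$ in type $(6,k)$, and $\chi_2(E)=\kron{2u}{a}$ in type $(8,k)$. In the latter type $u\neq1$ and $a\equiv k\pmod{12}$, and $u=3$ forces $n\equiv3$ and $a\equiv7\pmod8$. Again the condition fails exactly when $n$ is listed in Table~\ref{table}.
\end{proof}

To keep $x$ and $y$ coprime we use a theorem of Cao and Huang \cite{CH20}: if $\Phi$ is a non-degenerate indefinite rational quadratic form in at least three variables, and $U\subset\Spin(\Phi)$ is Zariski open with complement of codimension at least $2$, then $U(\QQ)$ is dense in the finite adelic points of $U$.

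\begin{proof}[Proof of Proposition~\ref{prop:squares}]
Take the circle of Lemma~\ref{lem:local}. By Hasse--Minkowski, \eqref{eqn:quadric} has a rational solution $z_0$, necessarily with $(x,y)\neq(0,0)$. A solution over $\QQ_\ell$ has the form $z=z_0\eta$ with $\eta\in\SO(\Phi)(\QQ_\ell)$. Let $\iota_\ell(z)$ be the quadratic Hilbert symbol of the spinor norm of $\eta$ with $Dna$. The spinor norms of the stabilizer of $z_0$ are the local norms from $\QQ(\sqrt{Dna})$. Hence $\iota_\ell(z)$ is well defined, and it determines the $\Spin(\Phi)(\QQ_\ell)$-orbit of $z$.

Choose proper solutions $z_\ell$ as in Lemma~\ref{lem:local}, with $z_\ell=z_0$ for almost all $\ell$. The hyperbolic plane at $a$ has integral rotations of every unit spinor norm, and these keep our solution proper. Since $a$ divides $Dna$ exactly once, we can thereby change the sign of $\iota_a(z_a)$, and so assume that $\prod_\ell\iota_\ell(z_\ell)=1$. Then some $b\in\QQ^\times$ has $(b,Dna)_\ell=\iota_\ell(z_\ell)$ for all $\ell$ \cite[III, Theorem 4]{Ser73}. As $\Phi$ is indefinite, $b$ is the spinor norm of some $\eta\in\SO(\Phi)(\QQ)$ \cite[101:8]{OM63}. Thus every $z_\ell$ is in the local spin orbit of $z_1=z_0\eta$.

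Let $U\subset\Spin(\Phi)$ consist of those $\eta$ for which $z_1\eta$ has $(x,y)\neq(0,0)$. Its complement has codimension $2$. The theorem of Cao and Huang now gives a rational solution which is proper at every prime and arbitrarily close to $z_2$ and $z_3$.
\end{proof}

\section{Pairs of circles: Algebra}\label{sec:algebra}

Let $h$ be a circle form, and let $h'=h\circ\gamma$ with $\gamma\in\Gamma$. Their inversive distance $t$ is given by
\[\det(h-Xh')=(1-2tX+X^2)\det h.\]
In a basis where $h=h_0$, we have $h'=th_0+Q$ with $Q$ a form having a rational symmetric matrix. Put $\Delta=2(1-t)/D$. These definitions also make sense for $\gamma\in\Gamma_\ell$.

In this section we assume that $t^2-1$ is not a square. The circles have disjoint interiors, so $t<-1$ and they do not meet. Let $\varepsilon$ be a root of $X^2-2tX+1$. Then $F=\QQ(\varepsilon)$ is real quadratic, $\varepsilon$ is totally negative, and $M=KF$ is biquadratic. Extend the bar to the non-trivial automorphism of $M/F$, and write $\Nm(v)=v\ol v$. Set $\theta=(1-\varepsilon)/\delta$, so that
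\[\ol\theta=-\theta,\qquad\theta^2=\Delta\varepsilon,\qquad\Nm_{M/K}(\theta)=-\Delta.\]

\begin{lemma}\label{lem:norm}
There is a $K$-linear identification $K^2=M$ and a totally positive $\kappa\in F$ such that
\[h(v)-\varepsilon h'(v)=\kappa\Nm(v).\]
Multiplication by $\varepsilon$ preserves $\OO_\ell^2$ for $\ell\geq5$.
\end{lemma}
\begin{proof}
Identify the forms with their matrices. The Hermitian matrix $h-\varepsilon h'$ has rank one, so equals $\kappa\,l\,\ol l^{\,T}$ for a column $l\in M^2$. The map $v\mapsto vl$ is injective on $K^2$ because the circles do not meet. If $h(v)=0$ and $v\neq0$, then $h'(v)>0$, which shows that $\kappa$ is totally positive. Finally, $A=h(h')^{-1}$ lies in $\SL(2,\OO[1/6])$, and $(A-\varepsilon^{-1})(h-\varepsilon h')=0$ by Cayley--Hamilton. Hence $Al=\varepsilon^{-1}l$.
\end{proof}

In particular, $v\in M_\ell$ is invertible if and only if $h(v)^2-2th(v)h'(v)+h'(v)^2\neq0$.

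Fix $n\geq1$, let $\TT=\{\tau\in M:\kappa\Nm(\tau)=n\}$, and define $\TT_\ell\subset M_\ell$ in the same way. For $\tau\in\TT$ and $x,y\in K$, expanding $\Nm(x+y\theta)$ gives
\begin{equation}\label{eqn:basis}
h(\tau(x+y\theta))=n\bigl(\Nm(x)+h_0(x,y)\bigr),\qquad h'(\tau(x+y\theta))=n\bigl(\Delta\Nm(y)+h_0(x,y)\bigr).
\end{equation}
For rational $\mu$ and $s$, the vector $\tau(\mu+s\theta)$ therefore has $h=n\mu^2$ and $h'=n\Delta s^2$. Geometrically, $\tau$ selects a common tangent line of the two circles with these curvatures.

\begin{lemma}\label{lem:slide}
Let $\tau\in\TT$, and let $R\ni2$ be a finite set of primes outside which $\tau,\tau\theta$ is a basis of $\OO_\ell^2$. There is a positive integer $L$, with all prime factors in $R$, such that the set of $(\mu,s)\in\QQ^2$ with $\tau(\mu+s\theta)\in\VV$ is stable under
\[(\mu,s)\mapsto(\mu+kLs,s),\qquad(\mu,s)\mapsto(\mu,s+kL\mu)\qquad(k\in\ZZ).\]
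\end{lemma}
\begin{proof}
By \eqref{eqn:basis}, the unipotent maps $(x,y)\mapsto(x+Ly,y)$ and $(x,y)\mapsto(x,y+Lx)$ preserve $h'$ and $h$ respectively. For a suitable $L$ they lie in $H(h')$ and $H(h)$.
\end{proof}

We call these operations \emph{slides}, and $L$ a \emph{level} of $\tau$. To construct elements of $\TT$ we use the following approximation lemma.

\begin{lemma}\label{lem:approx}
Let $\Sigma$ be a finite set of primes.
\begin{enumerate}[label={\upshape(\roman*)}]
\item Any element of $\prod_{\ell\in\Sigma}M_\ell^\times$ can be approximated by $\pi\in M^\times$ whose divisor outside $\Sigma$ is a single prime $\pp$, lying over an arbitrarily large totally split prime.
\item If some $\tau_0\in\TT$ is a unit outside $\Sigma$, then any element of $\prod_{\ell\in\Sigma}\TT_\ell$ can be approximated by $\tau\in\TT$ whose divisor outside $\Sigma$ is $\ol\pp/\pp$, with $\pp$ as in {\upshape(i)}.
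\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from weak approximation, since each ray class contains infinitely many primes of degree one. For (ii), use Hilbert's Theorem 90 to write the given elements as $\tau_0\ol{\beta_\ell}/\beta_\ell$, and take $\tau=\tau_0\ol\pi/\pi$ with $\pi$ near $(\beta_\ell)$.
\end{proof}

\section{Pairs of circles: Number theory}\label{sec:pair}

From now on, $n$ and $g$ are as in Theorem~\ref{thm:main}. Put $\nu_\ell=0$ if $\ell\mid g$ and $\nu_\ell=1$ otherwise, so that $g^{j!}\to\nu_\ell$ in $\ZZ_\ell$. Write $n_\ell=n\nu_\ell^2$.

We single out one prime $\ell_1$. In the Eisenstein case, $\ell_1=3$. In the Apollonian case, $\ell_1\geq5$ is a prime with $4\nmid\operatorname{ord}_{\ell_1}(n)$. For $x,y\in M_\ell^\times$, let $[x,y]_\ell$ be the product of the Hilbert symbols of order $w$ at the primes of $M$ above $\ell$.

The next proposition says that, locally, two applications of Lemma~\ref{lem:move} lead from a known curvature to $n_\ell$.

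\begin{proposition}\label{prop:pair}
There are a circle form $h$ of $E$, a vector $v_0\in\VV$ with $h(v_0)=n\mu_0^2$ for a non-zero integer $\mu_0$, and a form $h'=h\circ\gamma$ with $\gamma\in\Gamma$ and $t^2-1$ not a square, with the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
\item For every $\ell$ there are $s_\ell\in\QQ_\ell^\times$ and vectors $v_\ell\in v_0H_\ell$, $v_\ell^*\in v_\ell H'_\ell$, both invertible in $M_\ell$, with
\[h'(v_\ell)=n\Delta s_\ell^2,\qquad h(v_\ell^*)=n_\ell.\]
Outside a finite set $\Sigma_1\ni\ell_1$ of primes, $s_\ell$ may be any non-zero element of $\ell\ZZ_\ell$.
\item For $\ell=\ell_1$, the number $h'(v_\ell)$ is a unit, and there is $\beta\in M_\ell^\times$ such that $\ol\beta/\beta$ preserves $\OO_\ell^2$ and $[\beta,-s_\ell\theta]_\ell$ has order $w$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:squares} to $ng^{2\cdot j!}$ with $j$ large. We obtain $h$ and $v_0$ such that $m:=h(v_0)=n\mu_0^2$ is as close as we please to $n_\ell$ for $\ell=2,3$. The precision needed below depends only on $n$ and $g$. Fix a unipotent $U\in\Gamma$ with $h\circ U\neq\pm h$. Let $\Sigma_1$ consist of the primes dividing $6ng\mu_0$ and those modulo which $h\circ U\equiv\pm h$.

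\emph{Step 1: local choices at $\ell\in\Sigma_1$.} For $\gamma\in\Gamma_\ell$, put $h'=h\circ\gamma$ and $a=h'(v_0)$. Say that $\gamma$ \emph{works} if
\begin{enumerate}[label=(\alph*)]
\item $n\Delta a$ is a non-zero square in $\QQ_\ell$;
\item $a\neq0$, $n_\ell^2-2tn_\ell a+a^2\neq0$, and the map $(h,h')$ takes the value $(n_\ell,a)$ at a regular point $v^*\equiv v_0\pmod{2a}$.
\end{enumerate}
These conditions are open in $\gamma$, by the implicit function theorem. They give (i) at $\ell$ with $v_\ell=v_0$, by Lemma~\ref{lem:move}.

Choose a basis of $\OO_\ell^2$ in which $h=h_0$ and $v_0=(c_0,d_0)$ with $c_0$ a unit. Let $\gamma_{b,x}$ send $(c,d)$ to $(c-x\delta d'/2,d')$, where $d'=d+b\delta c/2$. For this element,
\begin{equation}\label{eqn:family}
h'(c,d)=h_0(c,d)+b\Nm(c)+x\Nm(d+b\delta c/2),\qquad t=1+Dbx/2,\qquad\Delta=-bx.
\end{equation}

First suppose $\ell$ is not the Apollonian $\ell_1$. Take $x=0$, so that $a=m+b\Nm(c_0)$, and choose $b$ as follows.
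\begin{itemize}
\item If $\ell=2$, or $\ell=3$ and $E$ is Apollonian, fix in advance $b\neq0$ with $\operatorname{ord}_\ell(b)>\operatorname{ord}_\ell(n)$, so small that $\gamma_{b,0}\in\Gamma_\ell$ in every basis. For $m$ near $n_\ell$ we have $\operatorname{ord}_\ell(a)\leq\operatorname{ord}_\ell(b)$.
\item If $\ell=3$ and $E$ is Eisenstein, fix in advance a unit $a\neq n_3$ such that $-a/n$ is neither a square nor a cube in $K_3$, and solve for $b$. Such an $a$ exists because $2$ is neither a square nor a cube in $K_3$.
\item If $\ell\geq5$, choose $a\not\equiv0,m,n_\ell\pmod\ell$, and solve for $b$.
\end{itemize}
In each case $(a-n_\ell)/(a-m)=\Nm(y)$ for some $y\in\OO_\ell^\times$, which can be taken close to $1$ if $\ell\leq3$. Then (b) holds with
\[v^*=\Bigl(c_0y,\ \bigl(d_0+(n_\ell-m)\omega/\ol{c_0}\bigr)/\ol y\Bigr).\]
Replacing $x=0$ by a small $x$ in the square class of $-nab$, we obtain an element which works.

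Now let $\ell$ be the Apollonian $\ell_1$. Here $m\equiv n_\ell\equiv0$, so we may choose the basis with $d_0\equiv0\pmod\ell$. Then $a\equiv b\Nm(c_0)(1+t)/2$. Fix $\Delta$ of valuation $0$ or $1$, of the same parity as $\operatorname{ord}_\ell(n)$, such that $t\not\equiv-1$. Choose a unit $b$ so that (a) holds with $x=-\Delta/b$. Then $a$ is a unit and $(h,h')$ is smooth modulo $\ell$ at $v_0$, so Hensel's lemma gives (b).

\emph{Step 2: the global choice.} We ask that $\gamma\in\Gamma$ be close to these elements for $\ell\in\Sigma_1$. At one further prime $\ell'$ we ask that it be close to $\gamma_{1,\ell'}$. This makes $t^2-1$ a non-square, and $h'\not\equiv\pm h\pmod{\ell'}$. Let $\xi\in\OO^2$ be a non-zero vector fixed by $U$. By Proposition~\ref{prop:setup}(iii), some $\gamma_0\in\Gamma$ meets these conditions and has $h(\xi\gamma_0)\neq\pm h(\xi)$.

Consider $\gamma=U^k\gamma_0$. If $h'\equiv\pm h\pmod\ell$, then $\ell$ divides $h(\xi\gamma_0)^2-h(\xi)^2$. For each such $\ell\notin\Sigma_1$, this congruence cannot hold for both $k\equiv0$ and $k\equiv1\pmod\ell$. So, by the Chinese remainder theorem, we can keep the earlier conditions and have $h'\not\equiv\pm h\pmod\ell$ for every $\ell\notin\Sigma_1$.

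\emph{Step 3: the primes $\ell\notin\Sigma_1$.} In a basis where $h'=h_0$, write
\[h(c,d)=th_0(c,d)+Q_1\Nm(c)+Q_2(c\ol d+\ol cd)+Q_3\Nm(d).\]
If all $Q_i$ vanished modulo $\ell$, then determinants would give $t\equiv\pm1$ and $h\equiv\pm h'$. So, after a change of basis in $\SL(2,\ZZ_\ell)$, $Q_1$ is a unit. Given non-zero $s_\ell\in\ell\ZZ_\ell$, put $a=n\Delta s_\ell^2$ and $v(c)=(c,a\delta/(2\ol c))$ for $c\in\OO_\ell^\times$. Then $h'(v(c))=a$, and
\[h(v(c))=Q_1\Nm(c)+ta+\frac{Q_3Da^2}{4\Nm(c)}.\]
As a function of $\Nm(c)$, this is a bijection of $\ZZ_\ell^\times$. The arguments giving the values $n\mu_0^2$ and $n$ have ratio $\mu_0^2$ modulo $\ell$, so their ratio is a square. Hence we can take $v_\ell=v(c)$ and $v_\ell^*=v(yc)$ with $y\in\ZZ_\ell^\times$. These differ by $\operatorname{diag}(y,y^{-1})\in H'_\ell$. Both are invertible, and $v_\ell\in v_0H_\ell$ by Lemma~\ref{lem:move}. This proves (i).

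\emph{Step 4: the prime $\ell=\ell_1$.} Here $a=h'(v_0)$ is a unit. In the Eisenstein case take $\beta\in K_3^\times$, so that $\ol\beta/\beta\in\OO_3^\times$. Then $[\beta,-s_\ell\theta]_\ell$ is the Hilbert symbol over $K_3$ of $\beta$ with $\Nm_{M/K}(-s_\ell\theta)=-a/n$. As $-a/n$ is neither a square nor a cube, the symbol has order $6$ for some $\beta$.

In the Apollonian case $\operatorname{ord}_\ell(t^2-1)\leq1$, so $\OO_\ell[\varepsilon]$ is the maximal order of $M_\ell$, and it preserves $\OO_\ell^2$ by Lemma~\ref{lem:norm}. The ramification index of $\ell$ in $M$ is $2$ if $\operatorname{ord}_\ell(n)$ is odd, and $1$ if $\operatorname{ord}_\ell(n)\equiv2\pmod4$. Since $(s_\ell\theta)^2=\varepsilon a/n$, the element $s_\ell\theta$ has odd valuation at each prime above $\ell$. Take $\beta$ to be a unit which is a non-residue at one of these primes and $1$ at the others.
\end{proof}

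\section{Primitive roots}\label{sec:roots}

For $W\in\{2,4,6\}$, call $q\in\ZZ_\ell^\times$ \emph{$W$-suitable at $\ell$} if $\operatorname{ord}_\ell(q-1)=\operatorname{ord}_\ell(W)$. This is a non-empty open condition. The first lemma is the argument of Gupta and Murty \cite{GM84}.

\begin{lemma}\label{lem:GM}
Let $(K_0,W)$ be $(\QQ,2)$ or $(K,w)$, and let $x_1,\dots,x_4\in K_0^\times$ be multiplicatively independent. Let $W^2\mid L$, and let $q_0$ be $W$-suitable at every prime dividing $L$. Then there are infinitely many primes $q\equiv q_0\pmod L$ such that, for a prime $\qq\mid q$ of $K_0$, the $x_i$ generate a subgroup of index dividing $W$ in the units modulo $\qq$.
\end{lemma}
\begin{proof}
Such primes $q$ split in $K_0$. The linear sieve and the Bombieri--Vinogradov theorem \cite{FI10} give $\gg X/\log^2X$ of them up to $X$ for which $(q-1)/W$ has no prime factor below $X^{0.24}$. If the index does not divide $W$, then the subgroup has order at most $Y=X^{0.76}$. In that case $\qq$ divides $\prod x_i^{k_i}-1$ for some non-zero $(k_i)$ with $|k_i|\leq Y^{1/4}$. There are $O(Y)$ such numbers, each with $O(Y^{1/4})$ prime factors, so only $O(X^{0.95})$ primes are lost.
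\end{proof}

The second lemma shows that slides can produce a power of $g$, once the residue modulo the level is correct.

\begin{lemma}\label{lem:euclid}
Let $4g\mid L$, and let $L^\flat$ be the largest divisor of $L$ coprime to $g$. Let $m\equiv1\pmod L$, and let $r$ be coprime to $Lm$. The operations $m\mapsto m+kLr$ and $r\mapsto r+kLm$ lead to a pair $(m',r')$ with $\gcd(r',L)=1$ and $m'\equiv g^j\pmod{L^\flat r'}$ for some $j\geq0$.
\end{lemma}
\begin{proof}
By Dirichlet's theorem we may assume that $r$ is a prime larger than $|m|+1$. Choose distinct primes $r_0\equiv r$ and $r_1,\dots,r_4\equiv-1\pmod L$, all different from $r$. For any finite set of primes not dividing $g$, the closure of $\langle g\rangle$ in the corresponding product $\prod\ZZ_\ell^\times$ is open. So there is a power $B$ of $Lr_0\cdots r_4$ such that any integer congruent to $1$ modulo $B$ is a power of $g$ modulo every power of $L^\flat r_0\cdots r_4$.

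The conditions $q\equiv-1\pmod B$ and $q\equiv-m\pmod r$ are $2$-suitable. Lemma~\ref{lem:GM} gives a large prime $q$ satisfying them, modulo which $-r_1,\dots,-r_4$ generate a subgroup of index at most $2$. The index is $1$, since $\kron{-r_1}{q}=\kron{q}{r_1}=-1$. Take $m'=-q$, so that $m'\equiv m\pmod{Lr}$. Then take $r'=r_0\prod_{i=1}^4(-r_i)^{k_i}$, with $k_i\geq0$ chosen so that $r'\equiv r\pmod{Lq}$.
\end{proof}

\section{Geometric progressions}\label{sec:proof}

We prove Theorem~\ref{thm:main} by constructing two tangent lines $\tau$ and $\tau'$. The first lets us make $s$ essentially a prime of our choice. The second has a level modulo which $\mu$ is a power of $g$. Below, ``suitable'' means $w$-suitable.

\subsection{Local data}

Take the data of Proposition~\ref{prop:pair}. By Lemma~\ref{lem:norm}, the elements
\[\tau_\ell=\frac{v_\ell}{\mu_0+s_\ell\theta},\qquad\tau_\ell^*=\frac{v_\ell^*}{\nu_\ell+s_\ell\theta}\]
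are defined and lie in $\TT_\ell$. Since $\kappa$ is totally positive, the Hasse norm theorem gives some $\tau_0\in\TT$. Choose a finite set $\Sigma\supset\Sigma_1$, containing the primes dividing $6ng\mu_0$, outside which $\tau_0$ and $t^2-1$ are units and $\OO_\ell^2=\OO_\ell[\theta]$. Outside $\Sigma$, the field $M$ is unramified, $\theta$ is a unit, and $\OO_\ell^2$ is the maximal order.

Put $s_*=\prod_{\ell\in\Sigma}\ell^{\operatorname{ord}_\ell(s_\ell)}$. We may assume that $s_\ell/s_*$ is suitable at each $\ell\in\Sigma$. Indeed, by Dirichlet's theorem this holds with $\ell_*s_*$ in place of $s_*$ for some prime $\ell_*\notin\Sigma$, and we adjoin $\ell_*$ to $\Sigma$ with $s_{\ell_*}=2\ell_*s_*$.

For each $\ell\in\Sigma$, fix small neighbourhoods of $\mu_0,s_\ell,\nu_\ell$ in $\QQ_\ell$, whose elements we call \emph{near} these points. Fix also a small open subgroup $W_\ell\leq M_\ell^\times$, stable under the bar and consisting of $w$th powers. By Lemma~\ref{lem:move}(ii), we can do this so that
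\begin{equation}\label{eqn:open}
\tau(\mu_0+s\theta)\in v_0H_\ell,\qquad\tau'(\mu'+s\theta)\in\tau(\mu+s\theta)H'_\ell\subset\OO_\ell^2
\end{equation}
whenever $\mu,s,\mu'$ are near $\mu_0,s_\ell,\nu_\ell$ and $\tau\in\tau_\ell W_\ell\cap\TT_\ell$, $\tau'\in\tau_\ell^*W_\ell\cap\TT_\ell$. We also require, for $s$ near $s_\ell$, that $s/s_*$ is suitable and $s/s_\ell$ is the $w$th power of a unit.

\subsection{The first tangent line}

\begin{lemma}\label{lem:first}
There are $\tau\in\TT$, an integer $\mu_1\neq0,\mu_0$, and a residue class $q_0\pmod{L_0}$ with $w^2\mid L_0$, suitable at all primes dividing $L_0$, such that for every integer $q$ in this class,
\[\tau(\mu_0+s_*q\theta)\in\VV\qquad\text{and}\qquad\tau(\mu_1+s_*q\theta)\in\VV.\]
Moreover, for all $\ell\in\Sigma$ we have $\tau\in\tau_\ell W_\ell$, and $\mu_1$ and $s_*q$ are near $\mu_0$ and $s_\ell$.
\end{lemma}
\begin{proof}
Choose $\tau$ by Lemma~\ref{lem:approx}(ii), with pole $\pp$ above a large prime $p$. Choose an integer $q_0$ with $s_*q_0$ near $s_\ell$ for $\ell\in\Sigma$, and $\mu_0+s_*q_0\theta\equiv0\pmod\pp$. As $p$ is large, $\pp\nmid\mu_0+s_*\theta$, so $q_0$ is suitable at $p$. Outside $\Sigma$, the vector $\tau(\mu_0+s_*q_0\theta)$ is integral and has unit value $h=n\mu_0^2$. By \eqref{eqn:open} and Lemma~\ref{lem:move}, it lies in $\VV$.

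Let $L_1$ be a high power of $p\prod_{\ell\in\Sigma}\ell$. Put $m_1=1+L_1q_0(q_0-1)$, $\mu_1=\mu_0m_1$ and $L_0=L_1m_1$. One slide takes $\mu_0$ to $\mu_1$. For either value of $\mu$, another slide takes $q_0$ to any $q\equiv q_0\pmod{L_0}$. Finally, $q_0\not\equiv0,1$ modulo each prime factor of $m_1$.
\end{proof}

\subsection{The second tangent line}

By Lemma~\ref{lem:approx}, choose the following elements, with associated primes $\pp_0,\dots,\pp_5$ above distinct large primes $p_0,\dots,p_5\nmid L_0$:
\begin{itemize}
\item $\pi_0\in M^\times$, lying in $\beta W_{\ell_1}$ at $\ell_1$ and in $W_\ell$ at the other $\ell\in\Sigma$;
\item $\pi_1,\dots,\pi_4\in M^\times$, lying in $W_\ell$ for all $\ell\in\Sigma$;
\item $\tau^*\in\TT$, lying in $\tau_\ell^*W_\ell$ for all $\ell\in\Sigma$, with pole $\pp_5$.
\end{itemize}
Let $R=\Sigma\cup\{p_0,\dots,p_5\}$. Fix $e\geq 1$ such that the closure of $\langle g\rangle$ in $\prod_{\ell\in R,\,\ell\nmid g}\ZZ_\ell^\times$ contains $\prod(1+\ell^e\ZZ_\ell)$.

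Put $x_i=\Nm_{M/K}(\ol{\pi_i}/\pi_i)$ for $0\leq i\leq4$. Their valuations above the $p_i$ show that they are multiplicatively independent. The conditions
\begin{equation}\label{eqn:q}
q\equiv q_0\pmod{L_0},\qquad-s_*q\theta\equiv1\pmod{\pp_i^e}\quad(0\leq i\leq5)
\end{equation}
define a residue class of integers $q$. It is suitable at $p_i$, since $p_i$ is large and so $\pp_i\nmid1+s_*\theta$. By Lemma~\ref{lem:GM}, we can fix a large prime $q$ satisfying \eqref{eqn:q}, and $\qq\mid q$ in $K$, such that $\langle x_1,\dots,x_4\rangle$ contains all $w$th powers in $(\OO/\qq)^\times$. Set $s=s_*q$.

The following lemma is the point at which a reciprocity obstruction of higher order would appear, if there were one.

\begin{lemma}\label{lem:generate}
The elements $x_0,\dots,x_4$ generate $(\OO/\qq)^\times$.
\end{lemma}
\begin{proof}
Apply Hilbert reciprocity in the totally complex field $M$ to the pair $(\pi_0,-s\theta)$. The symbol is trivial at $\pp_0$ by \eqref{eqn:q}. It is trivial at the other primes outside $\Sigma\cup\{q\}$, where both entries are units. It is trivial above $\Sigma\setminus\{\ell_1\}$, where $\pi_0$ is a $w$th power. Above $\ell_1$ it has order $w$, by Proposition~\ref{prop:pair}(ii). Therefore $[\pi_0,-s\theta]_q$ has order $w$.

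Now $-s\theta$ is a uniformizer at each prime above $q$. With $\varpi=\Nm_{M/K}(\pi_0)$, we get
\[[\pi_0,-s\theta]_q^{\pm1}=\kron{\varpi}{\qq}_{\!w}\kron{\varpi}{\ol\qq}_{\!w}=\kron{\varpi/\ol\varpi}{\qq}_{\!w}=\kron{x_0}{\qq}_{\!w}^{-1}.\]
So $x_0$ generates the units modulo $w$th powers.
\end{proof}

We can thus choose $k_0,\dots,k_4\geq0$ such that
\[\tau'=\tau^*\prod_{i=0}^4(\ol{\pi_i}/\pi_i)^{k_i}\in\TT\qquad\text{satisfies}\qquad\Nm_{M/K}(\tau'/\tau)\equiv1\pmod\qq.\]
The congruence holds modulo $q$, because $\Nm_{M/K}(\tau'/\tau)$ has norm one. Put $k_5=1$.

\begin{lemma}\label{lem:second}
There is a non-zero residue class modulo $q$ with the following property. If an integer $\mu'$ lies in this class, is near $\nu_\ell$ for all $\ell\in\Sigma$, and satisfies $\mu'\equiv-s\theta\pmod{\pp_i^{k_i}}$ for $0\leq i\leq5$, then $\tau'(\mu'+s\theta)\in\VV$.
\end{lemma}
\begin{proof}
Let $v'=\tau'(\mu'+s\theta)$ and $v=\tau(\mu+s\theta)\in\VV$, where $\mu\in\{\mu_0,\mu_1\}$ is to be chosen. Both have $h'=n\Delta s^2$, so by Lemma~\ref{lem:move} it suffices to show that $v'\in vH'_\ell$ for all $\ell$.

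For $\ell\in\Sigma\setminus\{\ell_1\}$ this is \eqref{eqn:open}. At $\ell_1$, the vector $v'$ is $(\ol\beta/\beta)^{k_0}$ times an integral vector, so it is integral, and $h'(v')$ is a unit. For $\ell\notin\Sigma\cup\{q\}$, the poles of $\tau'$ are cancelled by $\mu'+s\theta$, so again $v'$ is integral with unit value.

It remains to treat $\ell=q$. Here $\tau,\tau\theta$ is a basis of $\OO_q^2$. Give $\tau(x+y\theta)$ the coordinates $(x-\Delta\delta y/2,y)$, in which $h'=nh_0$ by \eqref{eqn:basis}. The entries of $v$ span a lattice of index $q^2$ in $\OO_q$, namely
\[\ZZ_qc+q^2\OO_q,\qquad c=\mu-\Delta\delta s/2.\]
Multiplication by $\tau'/\tau$ is a matrix $Z\in\GL(2,\OO_q)$ preserving $h_0$, with $\det Z=\Nm_{M/K}(\tau'/\tau)$. Such a matrix satisfies $\ol Z=Z/\det Z$. Writing $\det Z=\alpha/\ol\alpha$ with $\alpha\in\OO_q^\times$, we find $Z\in\alpha\GL(2,\ZZ_q)$. So the entries of $v'$ span $\ZZ_qc'+q^2\OO_q$, where $c'=\alpha(\mu'-\Delta\delta s/2)$.

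The two lattices agree if $c'/\ol{c'}\equiv c/\ol c\pmod{q^2}$, that is, if
\[\det Z\cdot(1-\Delta\delta s/\mu')\equiv1-\Delta\delta s/\mu\pmod{q^2}.\]
Since $\det Z\equiv1\pmod q$ and has norm one, $\det Z\equiv1+k\Delta\delta s\pmod{q^2}$ for an integer $k$. The condition becomes $1/\mu'\equiv1/\mu+k\pmod q$. As $q$ is large, $\mu_0$ and $\mu_1$ are distinct units modulo $q$, so the right side is non-zero for at least one of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $L'$ be a level of $\tau'$ with prime factors in $R$ and with $L's_*\in\ZZ$. By \eqref{eqn:q} and the choice of $e$, there are arbitrarily large $j_0$ such that $g^{j_0}$ is near $\nu_\ell$ for all $\ell\in\Sigma$, and $g^{j_0}\equiv-s\theta\pmod{\pp_i^{k_i}}$ for all $i$. Fix such a $j_0$ with $g^{j_0}\in L's_*\ZZ_\ell$ for every $\ell\mid g$.

Let $L$ be a high power of $\prod_{\ell\in R}\ell$. Choose $m\equiv1\pmod L$ such that $g^{j_0}m$ lies in the class modulo $q$ given by Lemma~\ref{lem:second}. Then
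\begin{equation}\label{eqn:state}
\tau'(g^{j_0}m+s_*r\theta)\in\VV
\end{equation}
holds with $r=q$. The operations of Lemma~\ref{lem:euclid} on $(m,r)$ are slides, so they preserve \eqref{eqn:state}. We may therefore assume that $\gcd(r,L)=1$, and that $m\equiv g^j\pmod{L^\flat r}$ for all $j$ in an infinite arithmetic progression. For these $j$,
\[g^{j_0+j}\equiv g^{j_0}m\pmod{L's_*r}.\]
A final slide gives $\tau'(g^{j_0+j}+s_*r\theta)\in\VV$. The value of $h$ at this vector is $ng^{2(j_0+j)}$, which is therefore a curvature of $E$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
For $p\geq5$, or for $p=3$ in the Eisenstein case, $n$ is allowed if and only if $np^2$ is. Since every positive curvature is allowed, this gives one direction. For the other, apply Theorem~\ref{thm:main} with $g=p$ to $n$ or $np^2$, chosen so that its valuation at $p$ is not divisible by $4$.

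For the last claim, multiply $n$ by a power of $2$ so that $\operatorname{ord}_2(n)$ is even and positive. Then every $4^jn$ is allowed, and we take $g=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sporadic}]
An infinite geometric progression of integers has an integer ratio $g$, and sporadic integers are allowed. Apply Theorem~\ref{thm:main} with $n$ any term (Eisenstein), or any term not of the form $2^a3^bm^4$ (Apollonian).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Suppose $cm^k\in\mathcal{F}$ is allowed, and take $g=(1+4L)^k$. Every $cm^kg^{2j}$ is an allowed element of $\mathcal{F}$, so Theorem~\ref{thm:main} applies. If $k$ is odd and $cm^k$ is only admissible, first replace $m$ by $mp$ for a prime $p\equiv1\pmod{4L}$ not dividing $6cm$. The result is admissible and has odd valuation at $p$, so it is allowed.
\end{proof}

\end{document}
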